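\documentclass{llncs}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\renewenvironment{proof}
{{\bf Proof:}}{\hspace*{\fill}$\Box$\par\vspace{2mm}}
\newtheorem{open}{Open Problem}

\begin{document}
\title{A Short Proof of the Area Bound for Planar Straight-Line\\Orthogonal Drawings of Ternary Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Covella, Frati, and Patrignani showed that every $n$-node ternary tree has a planar straight-line orthogonal drawing with width $O(n)$ and height $O(n^{0.576})$. We give a short, self-contained proof of their theorem. It applies one layout operation twice and rests on one linear inequality between subtree sizes.

The proof also yields a smaller height, namely $O(n^{5/9})$, and $O(n^{0.546})$ after a change of constants.
\end{abstract}
{\em Keywords:} Graph drawing; ternary tree; orthogonal grid drawing; area bound; skewed centroid.

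\section{Introduction}\label{se:intro}

In a {\em planar straight-line orthogonal} drawing of a tree, the nodes are distinct points of the integer grid, the edges are horizontal or vertical segments, and two edges meet only at a common end-node. We call such a drawing just a {\em drawing}. Its {\em width} and {\em height} count the grid columns and the grid rows that it meets, and its {\em area} is their product.

We need a few definitions. A {\em binary} (resp.\ {\em ternary}) tree is a rooted tree whose nodes have at most two (resp.\ three) children each. A tree of maximum degree $4$ becomes ternary when it is rooted at a leaf. We write $r(T)$ for the root of a tree $T$ and $|T|$ for its {\em size}, that is, its number of nodes. The {\em subtree} $T_u$ consists of a node $u$ and all its descendants.

Binary trees of size $n$ can be drawn in almost linear area: Chan~\cite{c-tdr} proved an $n2^{O(\log^* n)}$ bound. For complete ternary trees, Bui~\cite{b-so} obtained $O(n^{1.032})$ area. Much less is known about general ternary trees. Frati~\cite{f-so} drew them in $O(n^{1.631})$ area. Covella, Frati, and Patrignani~\cite{cfp} then achieved width $O(n)$, height $O(n^{0.576})$, and area $O(n^{1.576})$, which is the best bound that we know of.

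The construction in~\cite{cfp} places two horizontal paths one above the other, and passes from the upper to the lower one at the first node of the heavy path that has two large subtrees. The height then obeys a recurrence with two branches and four subtree sizes. Solving it takes a five-case analysis, a monotonicity argument by partial derivatives, and a transcendental inequality that is solved by software. Three special positions of the turning node require variants of the construction.

In Section~\ref{se:general} we prove the theorem of~\cite{cfp}, with a smaller exponent, by a simpler argument. The new idea is to turn at the last node whose subtree contains more than $6/7$ of the tree. The {\em whole} remainder of the tree is then small, and we can afford to treat it as one ordinary subtree of twice its size. This leaves a recurrence with one branch and two sizes, whose sum is at most $4n/7$. Concavity and the inequality $2^{14}<7^5$ solve it, and the construction needs no variants.

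Several ingredients come from earlier work. From~\cite{cfp} we keep the two-path shape of the drawing, the visibility invariant for the root, and the rule that puts second heaviest subtrees above a heavy path and lightest subtrees below it. Cases~2 and~3 of our Lemma~\ref{le:sizes} condense their five cases. Our turning node is a {\em skewed centroid}, a standard tool in tree drawing; see~\cite{c-tdr}. Recurrences on the largest subtree on each side of a path appear in Chan's work on binary trees~\cite{c-nl}. No result of these papers is assumed in the proof.

Section~\ref{se:conclusions} discusses what remains open.

\section{General Ternary Trees}\label{se:general}

Our goal is the next theorem. It contains the one of~\cite{cfp}, because $5/9<0.556$.

\begin{theorem}\label{th:general}
A ternary tree with $n$ nodes has a planar straight-line orthogonal drawing of width at most $n$ and height $O(n^{5/9})$, and thus of area $O(n^{14/9})$.
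\end{theorem}

Call a node {\em top-visible} (resp.\ {\em bottom-visible}) in a drawing if the vertical ray going up (resp.\ down) from it contains no other point of the drawing. Let $f(x)=1000\,x^{5/9}$. We show, by strong induction on $n\geq 1$, that every $n$-node ternary tree $T$ has a drawing of width at most $n$ and height at most $f(n)$ in which $r(T)$ is top-visible. A reflection makes the root bottom-visible instead.

As in~\cite{cfp}, let $H_u$, $M_u$, and $L_u$ be the subtrees rooted at the children of a node $u$, where $|H_u|\geq |M_u|\geq |L_u|$ and missing subtrees are empty. Note that $|M_u|\leq |T_u|/2$ and $|L_u|\leq |T_u|/3$. The {\em heavy path} of a tree starts at the root and goes from each non-leaf node $u$ to the root of $H_u$; it is empty if the tree is empty.

\paragraph{Laying out a tree along a path.}
Let $P$ be a path in a tree $X$. Each component of $X-P$ is joined to $P$ by one edge, whose end-node in the component is the {\em port} of the component. Suppose that the components are labeled {\em top} or {\em bottom}, so that each node of $P$ is adjacent to at most one of each kind. Suppose also that we have a drawing of each top component with a bottom-visible port, and of each bottom component with a top-visible port.

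For each node $u$ of $P$, form a {\em block} as follows. Put $u$ on row $0$. Translate the drawing of its top component, if any, so that its lowest row is row $1$ and its port is in the column of $u$. Place its bottom component, if any, symmetrically below row $0$. Now put the blocks side by side, in the order of $P$, on consecutive disjoint intervals of columns, and add the missing edges.

The edges of $P$ lie on row $0$, which meets no component. Every other new edge stays in its block and runs along the free ray of a port. Hence we get a drawing of $X$, and it has the following properties.
\begin{enumerate}
\item[(a)] Its width is at most the number of nodes of $P$ plus the total width of the components. Its height is $1$ plus the largest height of a top component plus the largest height of a bottom component. (A maximum over no components is $0$.)
\item[(b)] A node of $P$ with no top (resp.\ bottom) component is top-visible (resp.\ bottom-visible). A node that is top-visible in the drawing of a top component remains top-visible.
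\end{enumerate}

\paragraph{The construction.}
Let $v$ be a deepest node of $T$ with $|T_v|>6n/7$; it exists, since the root satisfies this inequality. Let $U=T-T_v$ and $m=|U|$. Then
\begin{equation}\label{eq:v}
m<n/7, \qquad\text{and}\qquad |T_w|\leq 6n/7 \ \text{ for every node $w\neq v$ of $T_v$.}
\end{equation}
We apply the layout operation first to $U$ and then to $T$; see Fig.~\ref{fig:construction}.

\begin{figure}[tb]
\centering
\begin{tikzpicture}[scale=0.95]
\draw[very thick] (0,0)--(12,0);
\draw[very thick] (3.6,1.8)--(8.2,1.8);
\draw[dashed] (3.3,0.5) rectangle (8.8,3.0);
\foreach \x in {1,2.4,9.7,11.1}{
  \draw (\x,-0.5)--(\x,0.5);
  \draw[fill=gray!25] (\x-0.5,0.5) rectangle (\x+0.5,2.3);
  \draw[fill=gray!25] (\x-0.5,-0.5) rectangle (\x+0.5,-1.4);
  \node at (\x,1.4) {$M$};
  \node at (\x,-0.95) {$L$};}
\draw (6,-0.5)--(6,1.8);
\draw[fill=gray!25] (5,-0.5) rectangle (7,-1.7);
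\node at (6,-1.1) {$L_v$};
\foreach \x in {5.2,6,7.2}{
  \draw (\x,1.8)--(\x,2.2);
  \draw[fill=gray!25] (\x-0.3,2.2) rectangle (\x+0.3,2.8);}
\foreach \x in {4.4,5.2,7.2}{
  \draw (\x,1.8)--(\x,1.4);
  \draw[fill=gray!25] (\x-0.3,1.4) rectangle (\x+0.3,0.7);}
\draw[dotted,thick,->] (4.4,1.8)--(4.4,3.5);
\foreach \x in {0,1,2.4,6,9.7,11.1,12}{\fill (\x,0) circle (2.2pt);}
\foreach \x in {3.6,4.4,5.2,6,7.2,8.2}{\fill (\x,1.8) circle (2.2pt);}
\node[above left] at (4.4,1.8) {$r(T)$};
\node[below right] at (6,1.8) {$p$};
\node[below right] at (6,0) {$v$};
\node[right] at (8.2,1.8) {$P$};
\node[right] at (12.05,0) {$Q$};
\node at (8.45,2.7) {$U$};
\end{tikzpicture}
\caption{The tree $U$ is laid out along $P$. The result (dashed) is one of the top components when $T$ is laid out along $Q$. The shaded subtrees are drawn by induction.}
\label{fig:construction}
\end{figure}

{\em Step 1: drawing $U$, unless it is empty.} Let $p$ be the parent of $v$, and let $P$ be any maximal path in $U$ that contains $r(T)$ and $p$ (these may coincide). Each component of $U-P$ is a proper subtree of $T$ rooted at its port, so it can be drawn by induction.

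By maximality, the ends of $P$ are adjacent to no component. An inner node of $P$ has two neighbors on $P$, so it is adjacent to at most two components. This bound drops by one if the node is $r(T)$, which has no parent. It also drops by one if the node is $p$, whose child $v$ is not in $U$, and so it is zero if the node is both. We can therefore label the components so that $r(T)$ has no top component and $p$ has no bottom component.

Lay out $U$ along $P$. By~(b), $r(T)$ is top-visible and $p$ is bottom-visible. Let $a$ and $b$ be the largest sizes of a top and of a bottom component, so that $a+b\leq m$. By~(a), the width is at most $m$ and the height is at most
\begin{equation}\label{eq:U}
f(a)+f(b)+1\ \leq\ 2f(m/2)+1\ \leq\ f(2m)+1,
\end{equation}
since $f$ is concave and increasing and $4^{5/9}\geq 2$. Thus, up to one row, $U$ costs no more than a subtree of size $2m$.

{\em Step 2: drawing $T$.} Let $Q$ be the path formed by $v$ and the heavy paths of $H_v$ and $M_v$. The components of $T-Q$ are the non-empty trees among the following:
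\begin{itemize}
\item $U$, which has port $p$ and is adjacent to $v$, and $M_w$ for each node $w\neq v$ of $Q$; we label these top;
\item $L_u$ for each node $u$ of $Q$; we label these bottom.
\end{itemize}
Draw $U$ by Step~1 and the other components by induction, and lay out $T$ along $Q$. By~(a), the width is at most $n$. By~(b), $r(T)$ is top-visible: either it is top-visible in the drawing of $U$, or $U$ is empty and $r(T)=v$ has no top component.

\paragraph{The height.}
Let $t$ be the largest of the numbers $2m$ and $|M_w|$, for $w\neq v$ on $Q$. Let $s$ be the largest of the numbers $|L_u|$, for $u$ on $Q$. By~(a) and~(\ref{eq:U}), the drawing of $T$ has height at most $f(t)+f(s)+2$.

\begin{lemma}\label{le:sizes}
$t+s\leq 4n/7$.
\end{lemma}

\begin{proof}
Let $u$ be a node of $Q$ with $|L_u|=s$.

{\em Case 1: $t=2m$.} We have $s\leq |T_v|/3=(n-m)/3$. Hence $t+s\leq (n+5m)/3\leq 4n/7$, by~(\ref{eq:v}).

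Otherwise $t=|M_w|$ for a node $w\neq v$ of $Q$.

{\em Case 2: $u\notin T_w$.} The subtree $L_u$ and at least one of $H_u$ and $M_u$ are disjoint from $T_w$, so $2s\leq n-|T_w|$. Since $2t\leq |T_w|$, we get $t+s\leq n/2$.

{\em Case 3: $u\in T_w$.} Either $u=w$ and $s=|L_w|$, or $u\in H_w$ and $3s\leq |H_w|$. Either way, $3s\leq |H_w|+2|L_w|$. Adding $3t\leq |H_w|+2|M_w|$ gives $t+s\leq \frac23|T_w|\leq 4n/7$, by~(\ref{eq:v}).
\end{proof}

By Lemma~\ref{le:sizes} and concavity, the height is at most
\[
2f(2n/7)+2\ =\ \left(2^{14}/7^5\right)^{1/9} f(n)+2\ \leq\ 0.998\,f(n)+2\ \leq\ f(n).
\]
Here we used $2^{14}/7^5=16384/16807<1-9\cdot 0.002\leq 0.998^9$ and $f(n)\geq 1000$. The induction is complete, and Theorem~\ref{th:general} is proved.

\begin{remark}
Less round constants give height $O(n^{0.546})$. Let $z=(\sqrt{17}-3)/4=0.2807\ldots$, so that $2z^2+3z=1$. Take any $c<1$ with $c>\log 2/\log(1/z)=0.5457\ldots$, and let $f(x)=2x^c/(1-2z^c)$. Then $2f(zx)=f(x)-2x^c$ for all $x\geq 0$. Choose $v$ with the threshold $3zn$ in place of $6n/7$, so that $m<2z^2n$. Inequality~(\ref{eq:U}) holds with $m/(2z)$ in place of $2m$, and we make the same replacement in the definition of $t$. The three cases of Lemma~\ref{le:sizes} bound $t+s$ by $m/(2z)+(n-m)/3$, by $n/2$, and by $\frac23\cdot 3zn$. Each of these is at most $2zn$, as the first one increases with $m$ and equals $2zn$ at $m=2z^2n$. Hence the height is at most $2f(zn)+2\leq f(n)$.
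\end{remark}

\section{Conclusions and Open Problems}\label{se:conclusions}

Cutting a ternary tree at a skewed centroid, and counting the part above the cut twice, gives a short proof that the tree has a drawing of linear width and height $O(n^{5/9})$. With tuned constants the area is $O(n^{1.546})$.

Covella, Frati, and Patrignani~\cite{cfp} proved that both sides of any drawing of a complete ternary tree have length $\Omega(n^{\log_3\phi})$, where $\phi=(1+\sqrt5)/2$ and $\log_3\phi=0.438\ldots$. They asked whether one side of this length suffices for all ternary trees. We do not settle that question. A natural intermediate goal is the following.

\begin{open}
Can every ternary tree with $n$ nodes be drawn with height $O(\sqrt n)$?
\end{open}

\end{document}
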